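\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\bF}{\bar F}

\title{Tight revenue guarantees in the presence of intermediaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ identical items to $n$ unit-demand buyers with i.i.d.\ $\lambda$-regular values. The buyers are grouped under intermediaries in a way that she does not know. Aggarwal, Bhawalkar, Guruganesh and Perlroth showed that a posted price earns a $\frac12(1-\frac1e)\tau c(\lambda)$ fraction of the optimal welfare, where $c(\lambda)=(1-\lambda)^{1/\lambda}$ and $\tau$ is the share of demand that intermediaries pass on. We show that pricing at the optimal welfare per item earns a $\tau c(\lambda)$ fraction, and that no mechanism guarantees more. With monopolist intermediaries, a posted price earns a $c(\lambda)$ fraction of the optimal revenue without intermediaries. This is also tight, and closes the gap left in the i.i.d.\ case by Liu, Rubinstein, Tas, Weinberg and Zhang.

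These guarantees vanish for regular distributions ($\lambda=1$). Against the optimal revenue of a seller who knows the grouping, and with surplus-maximizing intermediaries, we show that the best dominant-strategy guarantee is $\Theta(1-\lambda+1/\log k)$ for all $\lambda\in[0,1]$, and that a posted price attains this order. In particular, there is no constant guarantee for regular distributions. Finally, for non-identical items with separable values, we give posted prices that earn a $\frac{n}{n+0.3}c(\lambda)$ fraction of the optimal welfare.
\end{abstract}

\section{Introduction}

A bidder in an advertising auction may stand for one advertiser or for a thousand, and the seller often cannot tell which. The difference matters. Separate bidders can be made to compete, whereas a single large bidder is better served with a bundle. Aggarwal, Bhawalkar, Guruganesh and Perlroth \cite{ABGP} proposed to look for \emph{intermediary-proof} mechanisms, which earn a constant fraction of the optimum however the buyers are grouped. They showed that a posted price has this property when the value distribution is bounded away from the boundary of regularity. Their work leaves two questions:
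\begin{enumerate}
\item What is the best possible fraction?
\item Is a constant fraction of the optimal revenue possible for all regular distributions?
\end{enumerate}
We answer the first exactly for their welfare benchmark. We answer the second negatively for dominant-strategy mechanisms, and find the order of the loss.

\subsection{Model and main results}

There are $k$ items and $n\ge k$ unit-demand buyers with values drawn i.i.d.\ from a $\lambda$-regular distribution $F$. The case $\lambda=0$ is that of a monotone hazard rate (MHR), and $\lambda=1$ is Myerson's regularity. An unknown partition $\pi$ assigns the buyers to $m$ intermediaries. At a posted price, each intermediary passes on, in expectation, at least a fraction $\tau$ of its buyers' demand. We write $c(\lambda)=(1-\lambda)^{1/\lambda}$, with $c(0)=1/e$. Our benchmarks are the optimal welfare $\Wel(F)$, the optimal revenue $\Rev(F,m,\pi)$ of a seller who knows the partition, and the optimal revenue $\Rev^C$ when all buyers bid directly.

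Our main result (Theorem~\ref{th:main}) is that the price $\Wel(F)/k$ earns at least $\tau c(\lambda)\Wel(F)$, for all $n$, $k$ and $\pi$. For MHR distributions and $\tau=1$, this raises the guarantee of \cite[Theorem~1]{ABGP} from $0.116$ to $1/e\approx0.368$. For every $\tau$, $\lambda$ and $n$, no mechanism has a better guarantee valid for all $k$ (Proposition~\ref{pr:tight}). For monopolist intermediaries we also find the exact guarantee against $\Rev^C$, which is $c(\lambda)$ (Theorem~\ref{th:mono}).

Welfare is a generous benchmark, so one might hope to do better against $\Rev(F,m,\pi)$. Take surplus-maximizing intermediaries, for which $\tau=1$. We show that $c(\lambda)$ remains exactly optimal among mechanisms that offer adaptive menus to the intermediaries in a fixed order. General dominant-strategy mechanisms cannot guarantee more than $2(1-\lambda)+O(1/\log k)$ (Theorem~\ref{th:lower}). In the other direction, a posted price guarantees $1/(\ln k+6)$ with no regularity assumption at all. It does so also for non-identical regular buyers (Theorem~\ref{th:log}).

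Lastly, for separable values we obtain the optimal constant up to a factor $n/(n+0.3)$ (Theorem~\ref{th:het}). The table summarizes the results, with $c=c(\lambda)$.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
Setting & Benchmark & Earlier guarantee & Our guarantee & Upper bound\\
\midrule
Identical items & $\Wel(F)$ & $\frac12(1-\frac1e)\tau c$ \cite{ABGP} & $\tau c$ & $\tau c$\\[2pt]
Monopolists & $\Rev^C$ & $(1-\frac1e)c$, for $k=1$ \cite{LRTWZ} & $c$, for all $k$ & $c$ \cite{LRTWZ}\\[2pt]
Regular $F$ & $\Rev(F,m,\pi)$ & -- & $1/(\ln k+6)$ & $O(1/\log k)$\\[2pt]
Separable values & $\Wel(F)$ & $(1-\frac1e)(1-e^{-c/2})$ \cite{ABGP} & $\frac{n}{n+0.3}\,c$ & $c$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Why is this interesting?}

The constant $c(\lambda)$ is already the worst ratio of revenue to welfare for one item and one buyer. So, in the worst case, neither limited supply nor the pooling of buyers costs the seller anything further. The reason is a closure property that may be useful elsewhere: a uniformly random one of the $k$ highest values is again $\lambda$-regular (Lemma~\ref{le:closure}). This is not automatic, because mixtures of regular distributions need not be regular.

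The negative results explain why the seller should be content with a price per item. Large intermediaries have predictable demand, and a seller who knew their sizes could extract nearly all of the welfare by bundling. But a large intermediary can pretend to be smaller. We exhibit a distribution of sizes under which the resulting information rents cancel essentially the whole gain from bundling.

\subsection{Related Work}

The model, the bound $\tau\ge c(\lambda)$ for monopolists, and the form of the menu in Section~\ref{sec:het} are from \cite{ABGP}. That paper also removes its factor $\frac12$ when $k$ divides $n$, and shows that \emph{item pricing} loses a logarithmic factor for regular distributions. It asks whether other mechanisms avoid this loss. Feldman et al.\ \cite{FMMP} earlier studied optimal auctions with a known structure of intermediaries.

The closest later work is by Liu et al.\ \cite{LRTWZ}, who consider one item and one monopolist intermediary. For i.i.d.\ buyers they guarantee $(1-\frac1e)c(\lambda)\Rev^C$, and they show that $c(\lambda)$ cannot be beaten. They also treat non-identical buyers, which our Theorem~\ref{th:mono} does not. Their upper bound gives a negative answer for regular distributions against the benchmark $\Rev^C$. That loss comes from double marginalization, and a seller who knows the demand structure suffers it too. Our Theorem~\ref{th:lower} uses the benchmark $\Rev(F,m,\pi)$, so it isolates the cost of not knowing the structure.

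\subsubsection{Anonymous Pricing and Order Statistics}

The class of $\lambda$-regular distributions is studied in \cite{CR,SS}, and the ratio of revenue to welfare for competing bidders in \cite{DRY,KY}. Anonymous prices are compared with the optimal auction in \cite{AHNPY,DFK,GPZ}. For $k$ items and non-identical regular buyers who bid directly, the gap is $\Theta(\log k)$ \cite{JJLZ}. Theorem~\ref{th:log} extends that guarantee to every demand structure. The maximum of i.i.d.\ $\lambda$-regular values is $\lambda$-regular \cite{ABGP}, and each single order statistic inherits regularity and the MHR property \cite{FJ}. Our Lemma~\ref{le:threshold} applies Jensen's inequality to order statistics in the manner of \cite{GPZ}.

\subsubsection{Multi-parameter Auctions and Nonlinear Pricing}

Logarithmic gaps between separate sales and optimal revenue go back to \cite{HN,LY}. The proof of Theorem~\ref{th:log} adapts the marginal-mechanism argument of \cite{HN} and the core, tail and favorite-item decompositions of \cite{LY,BILW,CDW}. Our screening of sizes is a virtual-surplus calculation in the tradition of \cite{Mye,MR}. Its conclusion resembles Carroll's theorem that separate sales are robustly optimal \cite{Car}, although there the unknown is the correlation between values.

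\section{Model}\label{sec:model}

We follow \cite{ABGP}. The values $v_1,\dots,v_n\ge0$ are i.i.d.\ from $F$, and $\bF(t)=\P[v_i\ge t]$. We write $v^{(j,n)}$ for the $j$th highest value and $N(t)$ for the number of values that are at least $t$. The items are identical until Section~\ref{sec:het}.

\begin{definition}[Demand Structure]
A demand structure $(m,\pi)$ is a partition of the buyers into sets $\pi(1),\dots,\pi(m)$, where intermediary $l$ acts for the buyers in $\pi(l)$. In the \emph{competition case} all the sets are singletons.
\end{definition}

\noindent{\bf Intermediaries' utility functions.}
For a multiset $A$ of values, let $V_A(x)$ be the sum of its $x$ highest elements, padding with zeros if necessary. We impose the three conditions of \cite{ABGP}.
\begin{enumerate}
\item An intermediary can opt out and receive utility zero.
\item If its buyers have values $A$, its utility for $x$ items at total price $p$ is at most $V_A(x)-p$.
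\item (Buyer-Disconnectability) At a price of $r$ per item, let $N_l$ be the number of buyers in $\pi(l)$ with value at least $r$, and let $D_l$ be the number of items that $l$ wants. Then
\[\E[\min(D_l,N_l)\mid N_1,\dots,N_m]\ge\tau N_l .\]
\end{enumerate}
Condition 3 is stated in words in \cite{ABGP}. Our formula specifies the conditioning, and does not count requests with no eligible buyer behind them. It covers the examples of that paper. A \emph{surplus-maximizing} intermediary has utility $V_A(x)-p$, so $D_l=N_l$ and $\tau=1$. A \emph{monopolist} resells through an optimal auction. It wants one item for each buyer whose virtual value $\phi(v)=v-\bF(v)/f(v)$ is at least $r$, and it has $\tau\ge c(\lambda)$ (see \eqref{eq:virtual} below).

\medskip\noindent{\bf Revenue benchmarks.}
Let $\Wel(F)=\E\sum_{j\le k}v^{(j,n)}$. Let $\Rev(F,m,\pi)$ be the supremum of the revenue of Bayesian incentive compatible, interim individually rational mechanisms designed for $(m,\pi)$. Payments are nonnegative throughout. Conditions 1 and 2 give $\Rev(F,m,\pi)\le\Wel(F)$. Let $\Rev^C$ be the optimal revenue when the buyers bid directly. For regular $F$ it is attained by a $(k+1)$st-price auction with a reserve, and it equals the expected sum of the $k$ largest of the $\phi(v_i)^+$ \cite{Mye}. We also use the standard fact that an incentive compatible, individually rational mechanism for one item and one bidder with value $v$ earns at most $\sup_p p\,\P[v\ge p]$, for any distribution of $v$ \cite{Mye,HN}.

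\subsubsection*{Distributional Assumptions}

\begin{definition}[$\lambda$-regularity]
Let $\lambda\in[0,1]$. A distribution on an interval, with density $f>0$ in its interior, is $\lambda$-regular if $\lambda v-\bF(v)/f(v)$ is nondecreasing.
\end{definition}

For $y\ge0$ let $\Gamma(y)=(1+\lambda y)^{-1/\lambda}$, read as $e^{-y}$ when $\lambda=0$. Let $Y$ denote a random variable with $\P[Y\ge y]=\Gamma(y)$.

\begin{fact}[{\cite[Proposition 1]{SS}}]\label{fa:char}
$F$ is $\lambda$-regular if and only if $\Gamma^{-1}\circ\bF$ is convex on the support, that is, $f/\bF^{1+\lambda}$ is nondecreasing.
\end{fact}

We may therefore write $v_i=w(Y_i)$, where $w$ is increasing and concave and the $Y_i$ are independent copies of $Y$. Unless stated otherwise, $F$ is $\lambda$-regular with $\lambda<1$. Then $\E Y=1/(1-\lambda)$ and $\Gamma(\E Y)=c(\lambda)$. Jensen's inequality $\E w(Y)\le w(\E Y)$ gives the next fact.

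\begin{fact}[\cite{SS}]\label{fa:mean}
If $v$ is $\lambda$-regular, then $\P[v\ge\E v]\ge c(\lambda)$.
\end{fact}

We will use the elementary bounds $(1-\lambda)/e\le c(\lambda)\le1/e$. Finally, put $\sigma(y)=(y+1)/(1-\lambda)$. The virtual value of $w(z)$ is $w(z)-(1+\lambda z)w'(z)$. This is the tangent to $w$ at $z$, evaluated at $\sigma^{-1}(z)$. Concavity and a direct calculation give, for $y\ge0$,
\begin{equation}\label{eq:virtual}
Y_i\ge\sigma(y)\ \Longrightarrow\ \phi(v_i)\ge w(y),
\qquad\qquad \Gamma(\sigma(y))=c(\lambda)\Gamma(y).
\end{equation}
This recovers the bound $\tau\ge c(\lambda)$ of \cite{ABGP} for monopolists.

\section{The cost of being robust}\label{sec:lower}

We begin with the limits that our mechanisms will meet. The proofs are in Appendix~\ref{app:lower}. Against welfare, the obstacle is present even when the demand structure is known.

\begin{proposition}\label{pr:tight}
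Let $k=n$ and $\bF=\Gamma$, and consider the competition case. For each $\tau\in(0,1]$ there are intermediaries satisfying Conditions 1--3 from which no mechanism earns more than $\tau c(\lambda)\Wel(F)$. From monopolists, no mechanism earns more than $c(\lambda)^2\Wel(F)=c(\lambda)\Rev^C$.
\end{proposition}

Against $\Rev(F,m,\pi)$, any obstacle must come from the seller's ignorance. In the rest of this section the intermediaries maximize surplus. The \emph{type} of an intermediary is the sorted list of its $k$ highest values, padded with zeros. This list is exactly its valuation for the items.

\begin{definition}[Oblivious Mechanism]
An \emph{oblivious} mechanism may depend on $F,n,k,m$ and the intermediaries' names, but not on $\pi$. It maps each profile of reported types to a random allocation and nonnegative payments. For all reports of the others, truthful reporting maximizes an intermediary's expected utility and makes it nonnegative. The mechanism is \emph{sequential} if the outcome of intermediary $l$ depends only on the reports of $1,\dots,l$ and the seller's random choices.
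\end{definition}

Sequential mechanisms include posted prices, bundles, entry fees and adaptive menus of lotteries. The use of direct mechanisms is not a restriction if a guarantee is to hold whichever dominant strategies are played. Indeed, whether a strategy is dominant depends only on the type, so we can select one dominant strategy for each type. What the definition leaves out are mechanisms that rely on beliefs or on a favorable choice of equilibrium. An example is the scheme in \cite[Section~3]{ABGP} that asks for the intermediaries' sizes and checks their sum, which is set aside there as unstable.

Let $\rho(k,\lambda)$ be the supremum of the numbers $\rho$ with the following property: for every $\lambda$-regular $F$, every $n\ge k$ and every $m$, some oblivious mechanism earns at least $\rho\,\Rev(F,m,\pi)$ for all $\pi$.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(a)] For every $\lambda\in[0,1)$ and $\varepsilon>0$ there are a $\lambda$-regular $F$ and numbers $n=k$ and $m$ such that every sequential oblivious mechanism earns at most $(c(\lambda)+\varepsilon)\Rev(F,m,\pi)$ for some $\pi$.
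\item[(b)] There is an absolute constant $C$ such that $\rho(k,\lambda)\le2(1-\lambda)+C/\ln k$ for all $k\ge2$ and $\lambda\in[0,1]$.
\end{enumerate}
\end{theorem}

The proof draws the intermediaries' sizes independently, with $\P[S\ge s]$ proportional to $1/s$. Under this law no menu does much better than a price per item. A difficulty is that the sizes must add up to $n$, so the seller could infer one size from the other reports. We give all remaining buyers to one last intermediary. In (a) it reports too late to help. In (b) it holds a negligible share of the market but many more than $k$ buyers, so its type reveals its size too imprecisely to help.

\section{An optimal Intermediary-Proof Mechanism}\label{sec:main}

Our analysis treats the whole market as a single buyer. Let $v^*$ be chosen uniformly at random from $v^{(1,n)},\dots,v^{(k,n)}$, and let $g(q)=\E\min(k,\mathrm{Bin}(n,q))$. Then
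\begin{equation}\label{eq:vstar}
k\,\E v^*=\Wel(F),\qquad k\,\P[v^*\ge t]=\E\min(k,N(t))=g(\bF(t)).
\end{equation}
We have $v^*=w(Y^*)$, where $Y^*$ has survival function $G(y)=g(\Gamma(y))/k$.

\begin{lemma}\label{le:closure}
For all $1\le k\le n$, both $Y^*$ and $v^*$ are $\lambda$-regular.
\end{lemma}

\begin{proof}
The case $k=n$ is trivial, so let $k<n$. Then $g'(q)=n\,\P[\mathrm{Bin}(n-1,q)\le k-1]$, which is $n$ times the survival function of the $\mathrm{Beta}(k,n-k)$ distribution. That distribution has a log-concave density, so its hazard rate $h=-g''/g'$ is nondecreasing. Hence, for $0<q<1$,
\[
g(q)-qg'(q)=\int_0^q t\,h(t)g'(t)\,dt\le h(q)\int_0^q t\,g'(t)\,dt\le h(q)\,\frac q2\,g(q).
\]
The last step is Chebyshev's integral inequality, since $t$ increases and $g'$ decreases. It follows that
\[
\frac{d}{dq}\ln\frac{q^2g'(q)}{g(q)^2}=\frac{2\,(g(q)-qg'(q))}{q\,g(q)}-h(q)\le0 .
\]
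Now put $q=\Gamma(y)$. Since $\Gamma'=-\Gamma^{1+\lambda}$,
\[
\frac{d}{dy}\,\Gamma^{-1}(G(y))=k^\lambda\cdot\frac{q^2g'(q)}{g(q)^2}\cdot\Big(\frac{g(q)}q\Big)^{1-\lambda}.
\]
The middle factor is nonincreasing in $q$ by the above. So is the last, because $g$ is concave and $g(0)=0$. As $q$ decreases with $y$, the function $\Gamma^{-1}\circ G$ is convex. It is also increasing, so its composition with the convex function $w^{-1}$ is convex. Fact~\ref{fa:char} finishes the proof.
\end{proof}

\begin{definition}[Welfare-per-Item Pricing]
The seller posts the price $p^*=\Wel(F)/k$ for each item, and fills requests in any order while supply lasts.
\end{definition}

The price does not depend on $\lambda$, $\tau$ or the demand structure.

\begin{theorem}\label{th:main}
For every $\lambda$-regular $F$ with $\lambda<1$, every demand structure, and all intermediaries satisfying Conditions 1--3, the price $p^*$ earns at least
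\[\tau\,c(\lambda)\,\Wel(F)\ \ge\ \tau\,c(\lambda)\,\Rev(F,m,\pi).\]
\end{theorem}

\begin{proof}
Let $N=N(p^*)=\sum_lN_l$ and $D=\sum_l\min(D_l,N_l)$. At least $\min(k,D)$ items are sold. Since $0\le D\le N$, concavity gives $\min(k,D)\ge\frac DN\min(k,N)$ when $N>0$. Condition 3 gives $\E[D\mid N]\ge\tau N$. So the revenue is at least
\[
\tau\,p^*\,\E\min(k,N)=\tau\,\Wel(F)\,\P[v^*\ge\E v^*]\ge\tau\,c(\lambda)\,\Wel(F).
\]
The equality is \eqref{eq:vstar}. The inequality follows from Lemma~\ref{le:closure} and Fact~\ref{fa:mean}.
\end{proof}

By Proposition~\ref{pr:tight}, the guarantee against welfare is optimal among all mechanisms. By Theorem~\ref{th:lower}(a), for $\tau=1$ the guarantee against revenue is optimal among sequential oblivious mechanisms.

\subsection{Monopolist intermediaries}

For monopolists, Theorem~\ref{th:main} gives $c(\lambda)^2\Wel(F)$. Against $\Rev^C$ only one factor $c(\lambda)$ is lost. Both bounds are tight by Proposition~\ref{pr:tight}.

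\begin{theorem}\label{th:mono}
There is a price, depending only on $F$, $n$ and $k$, that earns at least $c(\lambda)\Rev^C$ under every demand structure in which each intermediary is a monopolist or maximizes surplus.
\end{theorem}

\begin{proof}
By \eqref{eq:virtual} and $v_i\ge\phi(v_i)$, the price $w(y)$ produces a request for every buyer with $Y_i\ge\sigma(y)$. So some price earns at least
\[R=\max_{y\ge0}\ k\,w(y)\,G(\sigma(y)).\]
The maximum exists because the expression is continuous and tends to $0$ as $y\to\infty$.

By Lemma~\ref{le:closure}, $1/G=(1/\Gamma)\circ(\Gamma^{-1}\circ G)$ is convex. Thus $R/(kG(\sigma(y)))$ is a convex function on $[-1,\infty)$ that lies above the concave function $w$ on $[0,\infty)$. The separation theorem gives an affine function $L$ with
\begin{equation}\label{eq:sandwich}
w(y)\le L(y)\quad(y\ge0),\qquad\qquad k\,L(y)\,G(\sigma(y))\le R\quad(y\ge-1).
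\end{equation}
The slope of $L$ is nonnegative because $w\ge0$. If it is zero, then taking $y=-1$ gives $\Rev^C\le kL\le R$. So assume that it is positive.

The revenue of a $(k+1)$st-price auction with a reserve is monotone in the bids. Hence $\Rev^C$ is at most the optimal revenue from buyers with values $L(Y_i)$. Their virtual values are $L(\sigma^{-1}(Y_i))$, so
\[\Rev^C\le k\,\E X^+,\qquad\text{where } X=L(\sigma^{-1}(Y^*)).\]
The second inequality in \eqref{eq:sandwich} gives $kp\,\P[X\ge p]\le R$ for all $p\ge0$. By Lemma~\ref{le:closure} and Fact~\ref{fa:char}, $X$ conditioned on $X\ge0$ is $\lambda$-regular. Take $p=\E[X\mid X\ge0]$. Then Fact~\ref{fa:mean} gives $p\,\P[X\ge p]\ge c(\lambda)\E X^+$, and so $R\ge c(\lambda)\Rev^C$.
\end{proof}

\subsection{Regular and arbitrary distributions}

When $\lambda=1$ the welfare can be infinite, so we bound the optimal revenue directly.

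\begin{theorem}\label{th:log}
Suppose that the intermediaries maximize surplus. Let the values be either i.i.d.\ from an arbitrary distribution, or independent with regular distributions $F_1,\dots,F_n$. Let $R=\sup_p p\,\E\min(k,N(p))$ be the best revenue from a uniform price. Then, for every demand structure,
\[\Rev(F,m,\pi)\le(5+\ln2k)\,R .\]
\end{theorem}

\begin{proof}
We may assume $0<R<\infty$. For $t\ge2R$ we have $\prod_i(1-\bF_i(t))=\P[N(t)=0]\ge1-R/t$, and therefore
\begin{equation}\label{eq:odds}
\sum_i\bF_i(t)\le\sum_i\frac{\bF_i(t)}{1-\bF_i(t)}\le\prod_i\frac1{1-\bF_i(t)}-1\le\frac{2R}t .
\end{equation}
Let $R_i=\sup_{t\ge2R}t\bF_i(t)$. We claim that $\sum_iR_i\le2R$. For identical distributions this is immediate from \eqref{eq:odds}. For regular $F_i$ the revenue curve $q\bF_i^{-1}(q)$ is concave and nonnegative, so $t\bF_i(t)/(1-\bF_i(t))$ is nonincreasing in $t$. The claim then follows from \eqref{eq:odds} at $t=2R$.

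Fix a mechanism and an intermediary $l$. As functions of the values in $\pi(l)$, let $P$ be its interim payment, and let $x_i$ be the interim probability that it serves buyer $i$. For $i\in\pi(l)$, put $P_i=P-\sum_{j\in\pi(l)\setminus\{i\}}x_jv_j$. Let $E_i$ be the event that $v_i$ strictly exceeds both $2R$ and all other values in $\pi(l)$. These events are disjoint, and individual rationality gives $P\le\sum_i x_iv_i$. Hence
\[P\le\sum_{i\in\pi(l)}P_i\one_{E_i}+\sum_{i\in\pi(l)}v_i\one[v_i>2R]\one_{E_i^c}+\sum_{i\in\pi(l)}x_iv_i\one[v_i\le2R].\]
We bound the expectation of each of the three sums, added over all intermediaries.

Fix the values in $\pi(l)$ other than $v_i$. The intermediary can misreport $v_i$ and then distribute the items as the reported type would. So $(x_i,P_i)$ is an incentive compatible, individually rational single-item mechanism in $v_i$. Applying the single-bidder bound to the law of $v_i$ conditioned on $E_i$ gives $\E[P_i\one_{E_i}]\le R_i$. The first sum thus contributes at most $2R$.

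If $v_i>2R$ and $E_i$ fails, then another value is at least $v_i$. Given $v_i$, this has probability at most $2R/v_i$ by \eqref{eq:odds}. So the second sum contributes at most $2R\sum_i\bF_i(2R)\le2R$.

At most $k$ buyers are served, so the third sum contributes at most
\[\int_0^{2R}\E\min(k,N(t))\,dt\le\int_0^{2R}\min(k,R/t)\,dt=(1+\ln2k)R.\qedhere\]
\end{proof}

A posted price, with intermediaries served in order, is oblivious. Theorems~\ref{th:lower}, \ref{th:main} and \ref{th:log} therefore combine as follows.

\begin{corollary}\label{co:rho}
For all $k\ge2$ and $\lambda\in[0,1]$,
\[\max\Big\{c(\lambda),\frac1{\ln k+6}\Big\}\le\rho(k,\lambda)\le2(1-\lambda)+\frac C{\ln k}.\]
Thus $\rho(k,\lambda)=\Theta(1-\lambda+1/\log k)$, and a uniform posted price attains this order.
\end{corollary}

\section{Selling non-homogeneous items}\label{sec:het}

Now let item $j$ be worth $\eta_jv_i$ to buyer $i$, where $\eta_1\ge\dots\ge\eta_k>0=\eta_{k+1}$. As in \cite{ABGP}, the intermediaries maximize surplus in this setting. With $\delta_j=\eta_j-\eta_{j+1}$ and $W_j=\E\sum_{i\le j}v^{(i,n)}$, the optimal welfare is $\Wel(F)=\sum_j\delta_jW_j$.

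We keep the form of the menu in \cite{ABGP} but choose new thresholds. We also account for buyers who find their preferred item sold and move down to a lighter one. These buyers behave like a queue, and the shift $\beta$ below compensates for its mean length. Let $\alpha\in(0,c(\lambda))$ and $\beta$ be the unique solution of
\[\beta=\frac{\alpha}{2(1-\alpha)},\qquad\alpha\,(n+\beta)=c(\lambda)\,n.\]
Since $\alpha<1/e$, we have $\beta<\frac1{2(e-1)}<0.3$.

\begin{definition}[Shifted Menu]
Let $q_j=\alpha(j+\beta)/n$ and $u_j=\bF^{-1}(q_j)$. Item $j$ is priced at $r_j=\sum_{i=j}^k\delta_iu_i$. The intermediaries arrive in any order, and each buys any set of the remaining items.
\end{definition}

In this section $N_j$ is the number of buyers with $v_i>u_j$, and $N_0=0$. Define
\[Q_j=\max_{0\le h\le j}\{N_j-N_h-(j-h)\}\qquad(1\le j\le k).\]
Items of equal weight have equal prices. After the sale we relabel them so that, within each weight, the sold ones come first. Let $M_j$ be the number of sold items among $1,\dots,j$.

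\begin{lemma}\label{le:parking}
For every demand structure, arrival order and tie-breaking, $M_j\ge N_j-Q_j$.
\end{lemma}

\begin{proof}
We need $M_j\ge N_h+j-h$ for some $h\in\{0,\dots,j\}$. If items $1,\dots,j$ are all sold, take $h=0$. Otherwise let $h\le j$ be the last unsold one. It was available to every intermediary. Suppose that a buyer with $v>u_h$ receives a strictly lighter item $h'$, where $h'=k+1$ stands for no item. Buying $h$ instead would raise the utility of that buyer's intermediary by $\sum_{i=h}^{h'-1}\delta_i(v-u_i)>0$, a contradiction. So all $N_h$ such buyers receive items of weight at least $\eta_h$, and these have indices below $h$. Items $h+1,\dots,j$ are sold as well.
\end{proof}

The next two lemmas are proved in Appendix~\ref{app:het}.

\begin{lemma}\label{le:threshold}
For every $j$, $u_j\ge W_j/j$.
\end{lemma}

\begin{lemma}\label{le:queue}
For every $j$, $\E Q_j\le\alpha\beta$.
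\end{lemma}

\begin{theorem}\label{th:het}
For all weights and every demand structure, the Shifted Menu earns at least
\[\alpha\,\Wel(F)\ge\frac n{n+0.3}\,c(\lambda)\,\Wel(F).\]
\end{theorem}

\begin{proof}
We have $\E N_j=\alpha(j+\beta)$, so Lemmas~\ref{le:parking} and \ref{le:queue} give $\E M_j\ge\alpha j$. The revenue equals $\sum_j\delta_ju_jM_j$. By Lemma~\ref{le:threshold}, its expectation is at least $\alpha\sum_j\delta_jW_j$.
\end{proof}

Equal weights are a special case, so by Proposition~\ref{pr:tight} no mechanism guarantees more than $c(\lambda)$.

\section{Open problems}

\noindent{\bf Separable values in small markets:} We have not removed the factor $n/(n+0.3)$ in Theorem~\ref{th:het}. Is exactly $c(\lambda)$ achievable for all weights and all $n$?

\medskip\noindent{\bf Exact constants against the optimal revenue:} Corollary~\ref{co:rho} determines $\rho(k,\lambda)$ only up to an absolute constant. In particular, we do not know whether non-sequential oblivious mechanisms can beat $c(\lambda)$ uniformly in $k$.

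\medskip\noindent{\bf Weaker solution concepts:} Theorem~\ref{th:lower} concerns dominant strategies. Is there a simple mechanism for regular distributions that earns a constant fraction of $\Rev(F,m,\pi)$ in every Bayes--Nash equilibrium?

\appendix

\section{Missing proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{pr:tight}]
Here $\Wel(F)=n\E Y$. The function $p\,\Gamma(p)$ is maximized at $p=\E Y$, with value $c(\lambda)\E Y$. So $\Rev^C=c(\lambda)\Wel(F)$.

Let each intermediary's contract be active with probability $\tau$, independently and privately. An active intermediary maximizes surplus, and an inactive one has no value for items. Conditions 1--3 hold. The intermediaries are independent bidders whose values have survival function $\tau\Gamma(p)$ for $p>0$. By the single-bidder bound, each pays at most $\tau c(\lambda)\E Y$ in expectation.

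A monopolist with one buyer maximizes virtual surplus less its own payment. It therefore acts as a bidder with value $\phi(v)^+$ \cite{Mye,FMMP,LRTWZ}. Here $\phi=\sigma^{-1}$, so $\P[\phi(v)\ge p]=c(\lambda)\Gamma(p)$. The same bound applies with $\tau=c(\lambda)$.
\end{proof}

We turn to Theorem~\ref{th:lower}. Let $F$ have a positive density on a subinterval of $[0,H]$, and set
\[
q_0=\frac kn,\qquad\theta=\bF^{-1}(q_0),\qquad R=\sup_{t\ge\theta}\,(t-\theta)\bF(t),\qquad
\mu=\int_0^{q_0}\bF^{-1}(q)\,dq=\int_0^H\min(q_0,\bF(z))\,dz .
\]
Note that $\E(v-\theta)^+\le\mu$. For a multiset $A$ of $s$ independent draws, let $N_A(z)$ count the elements that are at least $z$, and let $\Delta_A=\sup_z|N_A(z)-s\bF(z)|$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} states that $\P[\Delta_A>x]\le2e^{-2x^2/s}$. Hence $\E\Delta_A^2\le s$ and $\E\Delta_A\le\sqrt s$.

Let $T$ be a large integer, $a=T^8$ and $b=T^9$. Let $S$ take values in $\{a,\dots,b\}$, with $\P[S\ge s]=a/s$ on this range. Then
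\begin{equation}\label{eq:size}
\P[S>s]=s\,\P[S=s]\quad(a\le s<b),\qquad\qquad b\,\P[S=b]=a\le\frac{\E S}{\ln T}.
\end{equation}

\begin{lemma}\label{le:size}
Suppose that an intermediary with $S$ buyers faces a fixed incentive compatible, individually rational mechanism that does not observe $S$. If it receives $X$ items and pays $P$, then
\[\E[P-\theta\min(X,S)]\le\E S\cdot\Big(R+\frac H{T^4}+\frac\mu{\ln T}\Big).\]
\end{lemma}

\begin{proof}
Let $A$ be the multiset of its values, and let $U_s$ be its expected utility given $S=s$. An intermediary with one further independent buyer $v$ can report the type of $A$. Thus
\[U_{s+1}-U_s\ge d_s:=\E[V_{A\cup\{v\}}(X)-V_A(X)\mid S=s].\]
Since $U_a\ge0$, \eqref{eq:size} gives $\E U_S\ge\sum_{s<b}\P[S=s]\,s\,d_s$. Payment is value minus utility, so
\[
\E[P-\theta\min(X,S)]\le\sum_{s<b}\P[S=s]\Big(\E[V_A(X)-\theta\min(X,s)\mid S=s]-s\,d_s\Big)+\P[S=b]\,b\mu .
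\]
For the last term we used $V_A(x)-\theta\min(x,|A|)\le\sum_{v\in A}(v-\theta)^+$. By \eqref{eq:size}, this term is at most $\mu\,\E S/\ln T$.

Fix $A$ of size $s$ and a quantity $x\ge1$. Let $t$ be the $x$th highest element of $A$, with $t=0$ if $x>s$. Then
\[V_A(x)=t\min(x,s)+\int_t^HN_A(z)\,dz,\qquad\E_v[V_{A\cup\{v\}}(x)-V_A(x)]=\int_t^H\bF(z)\,dz .\]
Also $\min(x,s)\le N_A(t)\le s\bF(t)+\Delta_A$. Therefore
\begin{align*}
V_A(x)-\theta\min(x,s)-s\,\E_v[V_{A\cup\{v\}}(x)-V_A(x)]&\le(t-\theta)^+\min(x,s)+(H-t)\Delta_A\\
&\le sR+H\Delta_A .
\end{align*}
For $x=0$ the left side is zero, so the final bound holds too. Each bracket in the sum is thus at most $sR+H\sqrt s\le s(R+H/T^4)$.
\end{proof}

\begin{lemma}\label{le:tv}
If $N\ge2k$ and $d\ge0$, the types of intermediaries with $N$ and $N+d$ buyers are within total variation distance $d/\sqrt k$.
\end{lemma}

\begin{proof}
We may assume $d^2\le k$. In quantile space the type is the vector $z_1<\dots<z_k$ of the $k$ smallest of $N$ uniform variables. Its density is $f_N(z)=(1-z_k)^{N-k}\prod_{i=0}^{k-1}(N-i)$. Since $f_{N+2d}$ integrates to one,
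\[
\int\frac{f_{N+d}^2}{f_N}=\prod_{i=0}^{k-1}\frac{(N+d-i)^2}{(N-i)(N+2d-i)}\le\Big(1+\frac{d^2}{k^2}\Big)^k\le1+\frac{2d^2}k .
\]
By Cauchy--Schwarz, $\frac12\int|f_{N+d}-f_N|\le\frac12\sqrt{2d^2/k}\le d/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For (a), take $n=k=T^{26}$. For (b), take $T=\lfloor k^{1/26}\rfloor$ and $n=T^2k$. Since $\rho\le1$, in (b) we may assume that $\lambda\ge\frac12$ and, by the choice of $C$, that $T$ is large. In both cases $F$ will be chosen in Step 4 so that
\begin{equation}\label{eq:H}
H\le2T^3\mu .
\end{equation}

\emph{Step 1: a random demand structure.} Let $m-1=\lfloor(n-2n/T)/\E S\rfloor$. Let the sizes $S_1,\dots,S_{m-1}$ be independent copies of $S$. Put $K=n-\sum_{l<m}S_l$ and $S_m=\max(K,n/T)$. Then $2n/T\le\E K\le2n/T+b$ and $\operatorname{Var}K\le bn$. Hence $\E S_m\le\E K+\sqrt{bn}\le3n/T$.

Call the sizes \emph{good} if $K\ge n/T$. By Chebyshev's inequality, they are good with probability at least $1-bT^2/n\ge1-T^{-15}$. Good sizes sum to $n$, so they define a demand structure, and every part has at least $a$ buyers. Whether or not the sizes are good, we draw $S_l$ values for each $l$ and give the resulting types to the mechanism.

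\emph{Step 2: the revenue of the mechanism.} Let intermediary $l$ receive $X_l$ items and pay $P_l$, and put $Z_l=P_l-\theta\min(X_l,S_l)$. The revenue is at most $\theta k+\sum_lZ_l$. Individual rationality gives $\E Z_m\le\mu\,\E S_m\le3n\mu/T$.

Fix $l<m$. In (a), the outcome of $l$ depends only on its own report and on earlier reports, which are independent of its size and values. So Lemma~\ref{le:size} bounds $\E Z_l$.

In (b), consider the experiment in which $S_m$ is replaced by $\max(K+S_l,n/T)$. This quantity does not depend on $S_l$. All other reports are now independent of the size and values of $l$, so Lemma~\ref{le:size} applies in the new experiment. To compare the experiments, condition on the sizes and values of intermediaries $1,\dots,m-1$. The two sizes of intermediary $m$ are at least $n/T\ge2k$ and differ by at most $b$. By Lemma~\ref{le:tv}, the two laws of its type are within distance $b/\sqrt k\le T^{-4}$. For every report of $m$, the mean of $Z_l$ over the seller's random choices lies in $[-HS_l,HS_l]$, by individual rationality and nonnegativity of payments. So $\E Z_l$ differs between the experiments by at most $2H\,\E S/T^4$.

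Put $\kappa=(q_0\theta+R)/\mu$. Using $(m-1)\E S\le n$ and \eqref{eq:H}, in both cases the expected revenue is at most
\[
n\Big(q_0\theta+R+\frac{3H}{T^4}+\frac\mu{\ln T}+\frac{3\mu}T\Big)\le n\mu\Big(\kappa+\frac1{\ln T}+\frac9T\Big).
\]
Revenue is nonnegative. So for some good sizes the expected revenue is at most this bound divided by $1-T^{-15}$. Let $\pi$ be a partition with these sizes.

\emph{Step 3: the revenue of an informed seller.} A seller who knows $\pi$ can offer each intermediary of size $s$ a bundle of $\lfloor q_0s\rfloor$ items at the price $(1-T^{-1/2})s\mu$. This uses at most $k$ items. The bundle is worth
\[\int_0^H\min(\lfloor q_0s\rfloor,N_A(z))\,dz\ge s\mu-H(\Delta_A+1).\]
By Markov's inequality, \eqref{eq:H} and $s\ge T^8$, the offer is refused with probability at most $2H\sqrt s/(T^{-1/2}s\mu)\le4T^{-1/2}$. Hence $\Rev(F,m,\pi)\ge(1-5T^{-1/2})n\mu$. The fraction of $\Rev(F,m,\pi)$ that the mechanism earns is therefore at most
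\begin{equation}\label{eq:ratio}
\big(1+O(T^{-1/2})\big)\Big(\kappa+\frac1{\ln T}+\frac9T\Big),
\end{equation}
with an absolute implied constant.

\emph{Step 4: the distributions.} Conditioning a distribution on $v\le H$ multiplies $f/\bF^{1+\lambda}$ by an increasing function, so it preserves $\lambda$-regularity.

For (a), let $F$ be the law of $Y$ conditioned on $Y\le H$. Then $\theta=0$ and $R\le c(\lambda)\E Y$, while $\mu\to\E Y$ as $H\to\infty$. Fix $H$ so that $\kappa\le c(\lambda)+\varepsilon/2$. For large $T$, \eqref{eq:H} holds and \eqref{eq:ratio} is at most $c(\lambda)+\varepsilon$.

For (b), let $\bF^{-1}(q)=(q+T^{-3})^{-\lambda}$. This is a Pareto distribution of index $1/\lambda$ conditioned on $v\le H=T^{3\lambda}$, so it is $\lambda$-regular. As $q_0=T^{-2}$, we have $\mu\ge q_0\theta\ge T^{2\lambda-2}/2$, which gives \eqref{eq:H}. The function $q\bF^{-1}(q)$ is increasing, so $R\le q_0\theta\le q_0^{1-\lambda}$. Finally, using $1-e^{-x}\ge x/(1+x)$,
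\[
\mu\ge\int_{q_0/T}^{q_0}u^{-\lambda}\,du=q_0^{1-\lambda}\int_0^{\ln T}e^{-(1-\lambda)z}\,dz\ge\frac{q_0^{1-\lambda}}{1-\lambda+1/\ln T}.
\]
So $\kappa\le2(1-\lambda)+2/\ln T$, and \eqref{eq:ratio} is at most $2(1-\lambda)+O(1/\ln k)$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:het}}\label{app:het}

\begin{proof}[Proof of Lemma~\ref{le:threshold}]
Write $c=c(\lambda)$. Since $c\le1/e$, we have $(1-\lambda)/c=c^{-(1-\lambda)}\ge e^{1-\lambda}\ge2-\lambda$. This rearranges to $c/(1-c)\le1-\lambda$, so $\beta\le(1-\lambda)/2$. Consequently, for integers $t\ge2$,
\begin{equation}\label{eq:avg}
\ln\frac{t+\beta}{t-1+\beta}\ge\frac1\lambda\ln\frac t{t-\lambda},
\end{equation}
where the right side is read as $1/t$ when $\lambda=0$. Indeed, the two sides are the averages of the convex decreasing function $1/x$ over $[t-1+\beta,t+\beta]$ and over $[t-\lambda,t]$. The first interval is longer, and its midpoint is no larger.

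Let $y_j$ be the expected average of the $j$ largest $Y_i$. Jensen's inequality gives $W_j/j\le w(y_j)$. Also $u_j=w(\Gamma^{-1}(q_j))$, so it suffices to show that $q_j\le\Gamma(y_j)$.

Let $\lambda>0$ and $B_j=\prod_{t=j+1}^n\frac t{t-\lambda}$. We have $1+\lambda Y=\Gamma(Y)^{-\lambda}$, and $\Gamma(Y)$ is uniform. The beta integral then shows that the $i$th largest of the variables $1+\lambda Y_1,\dots,1+\lambda Y_n$ has mean $B_{i-1}$. Summing the identity $iB_i-(i-1)B_{i-1}=(1-\lambda)B_{i-1}$ over $i\le j$ gives $1+\lambda y_j=B_j/(1-\lambda)$. By \eqref{eq:avg},
\[\Gamma(y_j)=c\,B_j^{-1/\lambda}\ge c\prod_{t=j+1}^n\frac{t-1+\beta}{t+\beta}=c\,\frac{j+\beta}{n+\beta}=q_j .\]
For $\lambda=0$ we have $y_j=1+\sum_{t=j+1}^n1/t$, and \eqref{eq:avg} gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:queue}]
Keep the thresholds fixed and regard $Q_j$ as a function of the multiset $A$ of values. For any two further values $x$ and $y$,
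\[Q_j(A\cup\{x,y\})+Q_j(A)\ge Q_j(A\cup\{x\})+Q_j(A\cup\{y\}).\]
To see this, take maximizing indices $h$ for the two terms on the right. Use the smaller one for $A\cup\{x,y\}$ and the larger one for $A$, and note that the range of values counted by $N_j-N_h$ grows as $h$ decreases. It follows that $\E Q_j$ is a convex function of the number of i.i.d.\ buyers. By Jensen's inequality, it suffices to prove the bound when this number is Poisson with mean $n$.

In that case $N_j=Q_0+\xi_1+\dots+\xi_j$ for $j\ge1$, where $Q_0$ is Poisson with mean $\alpha\beta$, the $\xi_i$ are Poisson with mean $\alpha$, and all are independent. The definition of $Q_j$ gives the recursion
\[Q_j=(Q_{j-1}+\xi_j-1)^+\qquad(j\ge1).\]
Thus $\E Q_j=\E\psi(Q_0)$ for a nondecreasing convex function $\psi$.

The recursion has the stationary law $Q^*=\sup_{t\ge0}\Sigma_t$, where $\Sigma_t=\sum_{i\le t}(\xi_i-1)$. We use two classical facts about it \cite{Asm,Spi}. The Pollaczek--Khinchine formula gives $\E Q^*=\alpha^2/(2(1-\alpha))=\alpha\beta$. Spitzer's identity states that
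\[\E z^{Q^*}=\exp\sum_{t\ge1}\frac1t\big(\E z^{\Sigma_t^+}-1\big)\qquad(0<z\le1).\]
So $Q^*$ has the law of $\sum_{i\ge1}i\,\Pi_i$, where the $\Pi_i$ are independent Poisson variables.

Replace each term $i\,\Pi_i$ by a sum of $i$ independent copies of $\Pi_i$. This sum is an average of $i$ copies of $i\,\Pi_i$. By Jensen's inequality, applied one term at a time, and monotone convergence, the replacement does not increase the expectation of $\psi$. The resulting variable is Poisson with mean $\E Q^*=\alpha\beta$, so it has the law of $Q_0$. By stationarity,
\[\E Q_j=\E\psi(Q_0)\le\E\psi(Q^*)=\E Q^*=\alpha\beta.\qedhere\]
\end{proof}

\end{document}
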